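\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathbb L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

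\title[Vortex Sheets in Elastodynamics]{Nonlinear Stability of Compressible Elastic Vortex Sheets in the Whole Subsonic Zone, without Loss of Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Compressible vortex sheets in isentropic elastic flows are shown to be locally well-posed, in two and three dimensions, under one explicit pointwise inequality on the initial interface. The data may be large, and the states on the two sides need not be symmetric. The solution keeps the Sobolev regularity $H^s$, $s\ge4$, of its data. The inequality is necessary and sufficient for a planar sheet to obey a linear estimate without loss of derivatives. For symmetric planar sheets this gives nonlinear stability in the whole open subsonic zone of linear stability. Previously, four velocities had to be excluded in two dimensions, and at most half of the range of velocities was covered in three. The proof adds to the usual energy a nonlocal term built from a displacement potential. It uses neither a Kreiss symmetrizer nor a Nash--Moser iteration.
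\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vortex sheet is a surface along which two parts of an inviscid flow slip past one another. The slip tends to amplify short waves on the surface, and the sheet can persist only if some other effect outweighs this tendency. The effect studied here is elasticity. The flow occupies $\R^d$, $d=2,3$, and obeys
\begin{equation}\label{model}
\begin{aligned}
&\rho_t+\Dv(\rho u)=0,\\
&(\rho u)_t+\Dv(\rho u\otimes u)+\nabla p=\Dv(\rho FF^\top),\\
&F_t+u\cdot\nabla F=\nabla u\,F,\qquad \Dv(\rho F_j)=0\quad(1\le j\le d).
\end{aligned}
\end{equation}
Here $\rho>0$ is the density, $u$ the velocity, and $F_1,\dots,F_d$ the columns of the deformation gradient. The pressure $p(\rho)$ is smooth, with $c^2=p'>0$.

For the Euler equations, the normal mode analysis goes back to Miles \cite{Miles}. Coulombel and Secchi \cite{CS} proved nonlinear stability of supersonic sheets in two dimensions. Their linear estimates lose a derivative, and the solution is found by a Nash--Moser iteration. In compressible magnetohydrodynamics, Trakhinin \cite{Tr05,Tr09} and Chen--Wang \cite{CW} obtained stability under sufficient conditions by a secondary symmetrization, again with a loss. Results without loss are known for incompressible sheets, by Sun--Wang--Zhang \cite{SWZ} in magnetohydrodynamics and Li--Wang--Zhang \cite{LWZ} in elastodynamics, and for a single compressible elastic phase, by J.~Zhang \cite{Zhang}.

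Vortex sheets for \eqref{model} were analysed by Chen, Hu and Wang \cite{CHW}. They considered two-dimensional planar sheets with velocities $\pm\bar v e_1$ and deformation gradients $\pm\bar F$. They found a stable subsonic zone $\bar v^2<|\bar F|^2$ and a stable supersonic zone $\bar v^2>|\bar F|^2+2c^2$, with instability strictly in between. Their estimate loses one derivative in the two open zones, and two derivatives at one subsonic velocity. The variable-coefficient theory \cite{CHW2} and the nonlinear theorem of Chen--Hu--Wang--Wang--Yuan \cite{CHWWY} exclude the four values
\begin{equation}\label{four}
4\bar v^2=|\bar F|^2,\quad \Big(\sqrt{|\bar F|^2+c^2}-|\bar F|\Big)^2,\quad |\bar F|^2+c^2,\quad \frac{|\bar F|^2(|\bar F|^2+2c^2)}{|\bar F|^2+c^2}.
\end{equation}

In three dimensions, Chen, Huang, Wang and Yuan determined the region of linear stability \cite{CHWY} and proved nonlinear stability in a part of it \cite{CHWY2}. If $R_1,R_2$ denote the first two rows of $\bar F$, the nonlinear theorem requires $\bar v<\frac12|R_1\times R_2|/|R_2|$ and one further inequality. It takes small data in $H^{s+1/2}$, $s\ge14$, to solutions in $H^{s-8}$. The extension to the full region of linear stability is left open in \cite[Remark 2.1]{CHWY2}.

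These restrictions come from collisions between roots of the Lopatinskii determinant, poles and glancing frequencies. We avoid the collisions by an energy method, and obtain the whole open subsonic zone in both dimensions. The method loses no derivatives, and it applies to large data without symmetry. The stability condition is sharp for linear estimates without loss.

The main step is to represent the front and the pressure perturbation by one scalar potential, and to correct the energy by a term built from it. The correction is related to the displacement energy of Frieman and Rotenberg \cite{FR} and to the secondary symmetrizer of \cite{Tr05}. The link between well-posedness and coercivity for variational boundary problems is due to Serre \cite{Serre}. Our correction is nonlocal, which allows it to handle several fields $F_j$ and to reach the exact threshold. We also use Alinhac's good unknown \cite{Al}, a smoothing change of variables as in Lannes \cite{La}, and the recovery of normal derivatives from the vorticity as in Schochet \cite{Sch}.

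Section \ref{s2} states the results. Section \ref{s3} proves a coercivity inequality for the potential, and Section \ref{s4} turns it into a linear estimate. Section \ref{s5} shows that the stability condition is necessary for this estimate. Sections \ref{s6} and \ref{s7} contain the nonlinear estimates and the construction of solutions.

\section{Formulation of the Problem and Main Results}\label{s2}

\subsection{Equations in a fixed domain}
We replace $\rho$ by the enthalpy $h$, where $dh=c^2d\rho/\rho$, and write $U=(h,u,F_1,\dots,F_d)$. A prime on a vector denotes its first $d-1$ components. The sheet is the graph $x_d=\varphi(t,x')$. Put
\[
\Omega^\pm=\{\pm x_d>0\},\quad \Omega=\Omega^+\cup\Omega^-,\quad \Sigma=\{x_d=0\},\quad [f]=(f^+-f^-)|_\Sigma .
\]
The norms of $H^k(\Omega)$ and $H^\sigma(\Sigma)$ are $\|\cdot\|_k$ and $|\cdot|_\sigma$. For a function on $\Omega$, the second norm refers to both traces.

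Fix $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. Let $\Lambda=(1-\Delta_{x'})^{1/2}$ and
\[
\phi=\mathcal R\varphi:=\chi(\mu x_d\Lambda)\varphi,\qquad J=1+\p_d\phi,\qquad N=(-\nabla'\phi,1).
\]
The Fourier transform gives $\|\phi\|_k\le C_\mu|\varphi|_{k-1/2}$ and $|\p_d\phi|\le C\mu|\varphi|_{5/2}$. Thus, for a given initial front, we can fix $\mu>0$ so that $\inf J>0$. The map $x\mapsto(x',x_d+\phi)$ then flattens the sheet, and the physical derivatives become the commuting operators
\[
\p_i^\phi=\p_i-J^{-1}(\p_i\phi)\p_d,\qquad 0\le i\le d,\quad \p_0=\p_t .
\]
From now on $\nabla,\Dv,\curl,\Delta$ are formed with the $\p_i^\phi$, while $\nabla',\p_x,\p^\alpha$ are ordinary derivatives. We write $\p_N=N\cdot\nabla$, $(f,g)=\int_\Omega f\cdot g\,J\,dx$ and $\|f\|^2=(f,f)$. Green's formula reads
\begin{equation}\label{green}
(\Dv Z,\zeta)+(Z,\nabla\zeta)=-\int_\Sigma[\zeta\, Z\cdot N]\,dx'.
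\end{equation}

Set $D=Y_0=\p_t^\phi+u\cdot\nabla$, and $Y_j=F_j\cdot\nabla$ for $j\ge1$. For $W=(q,w,H_1,\dots,H_d)$ define the symmetric hyperbolic operator
\[
\LL(U,\phi)W=\Big(c^{-2}Dq+\Dv w,\ \ Dw+\nabla q-\sum_{j\ge1}Y_jH_j,\ \ (DH_j-Y_jw)_{j\ge1}\Big).
\]
It is convenient to put $F_0=u$ and $H_0=w$. The vortex sheet problem of \cite{CHW,CHWY2} is
\begin{alignat}{2}
&\LL(U,\phi)U=0,\qquad c^{-2}Y_jh+\Dv F_j=0\quad(j\ge1)&\qquad&\text{in }\Omega,\label{int}\\
&u^\pm\cdot N=\p_t\varphi,\qquad F_j^\pm\cdot N=0\quad(j\ge1)&&\text{on }\Sigma,\label{kin}\\
&[h]=0&&\text{on }\Sigma.\label{dyn}
\end{alignat}
A \emph{planar sheet} is a solution $(\bar U,0)$ that is constant on each side. We fix one as the state at infinity, and define
\[
\tn{f}_m^2=\sum_{i\le m}\|\p_t^if\|_{m-i}^2,\qquad
\cN_m^2=\tn{U-\bar U}_m^2+\sum_{i\le m}|\p_t^i\varphi|_{m+1/2-i}^2 .
\]
All data and solutions are understood to have $\inf J>0$ and density in a compact subset of $(0,\infty)$. For such functions, \emph{smooth} means that the perturbation lies in $H^\infty$.

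Let $\cH^s=H^s(\Omega)\times H^{s+1/2}(\Sigma)$, where $s\ge4$ is an integer, and let
\[
n_s=\|(U_0-\bar U,\varphi_0)\|_{\cH^s}<\infty .
\]
The equations $\p_t\varphi=u^-\cdot N$ and $\LL(U,\phi)U=0$ determine recursively the initial values of $\p_t^i\varphi\in H^{s+1/2-i}$ and $\p_t^iU\in H^{s-i}$ for $i\le s$. They depend continuously on the datum, and $\cN_s(0)\le C(n_s)n_s$. The datum is \emph{compatible in $\cH^s$} if it satisfies the constraints on $F_j$ in \eqref{int}, \eqref{kin}, and
\begin{equation}\label{comp}
\mathcal C_i:=\p_t^i\big([h],[u\cdot N]\big)\big|_{t=0}=0\qquad(0\le i<s).
\end{equation}

\subsection{The stability condition}
At a point of the sheet, let $e$ be a unit tangent vector and $a_\pm^2=\sum_{j\ge1}(F_j^\pm\cdot e)^2$, with $a_\pm\geq 0$. Define
\[
v_c(e)=\max_{\lambda>0}\Big\{\sqrt{a_+^2+c^2(1-\lambda)}+\sqrt{a_-^2+c^2(1-\lambda^{-1})}\Big\},
\]
where both radicands are required to be nonnegative. Our condition is
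\begin{equation}\label{S}
|[u]\cdot e|<v_c(e)\quad\text{for every unit tangent vector }e.\tag{S}
\end{equation}
The choice $\lambda=1$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{vc}
a_++a_-\le v_c\le\sqrt{2(a_+^2+a_-^2)}.
\end{equation}

Let $Q_\pm(V)=c^2+a_\pm^2-(V-u^\pm\cdot e)^2$. The inequality in \eqref{S} says that the real intervals $\{Q_+>\lambda c^2\}$ and $\{Q_->c^2/\lambda\}$ meet for some $\lambda>0$. It is therefore equivalent to
\begin{equation}\label{SV}
Q_\pm(V)>0\quad\text{and}\quad Q_+(V)Q_-(V)>c^4\qquad\text{for some }V\in\R .
\end{equation}

\subsection{Linearized problem}
We shall meet linear problems of the form
\begin{equation}\label{lin}
\begin{aligned}
&\LL(U,\phi)W=f^{\rm ev},\qquad c^{-2}Y_jq+\Dv H_j=f_j\quad(j\ge1)&&\text{in }\Omega,\\
&H_j\cdot N=Y_j\psi+b_j\psi+g_j\quad(j\ge0)&&\text{on both sides of }\Sigma,\\
&[q]=[b]\psi+\pi&&\text{on }\Sigma .
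\end{aligned}
\end{equation}
The functions $b,b_j$ and $g=(g_j)$ are defined in $\Omega$. We write $f_0$ for the first component of $f^{\rm ev}$, and $f$ for the list of all interior sources. The size of the solution is measured by
\[
\cS=\|W\|+|\psi|_{1/2}.
\]
The linearization at a planar sheet is \eqref{lin} with $(U,\phi)=(\bar U,0)$ and $b=b_j=0$.

\subsection{Main results and method}

\begin{Theorem}\label{main}
Let $d\in\{2,3\}$, and let $(U_*,\varphi_*)$ be compatible in $\cH^4$. Assume that \eqref{S} holds for $(U_*,\varphi_*)$ at every point of $\Sigma$, and for $\bar U$. Then there are $\sigma,C>0$ with the following property.

Let $s\ge4$ be an integer, and let $(U_0,\varphi_0)$ be compatible in $\cH^s$, at $\cH^4$-distance less than $\sigma$ from $(U_*,\varphi_*)$. If $CTe^{CT}n_4\le1$, then \eqref{int}--\eqref{dyn} has a unique solution on $[0,T]$ with this datum and with $\cN_4\in L^\infty(0,T)$. It satisfies
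\begin{equation}\label{noloss}
\|\cN_s\|_{L^\infty(0,T)}\le C_s\,n_s,
\end{equation}
where $C_s$ depends only on $(U_*,\varphi_*)$, $s$, $T$ and a bound for $n_s$. Two such solutions satisfy
\begin{equation}\label{lip}
\|(U-\tilde U,\varphi-\tilde\varphi)(t)\|_{\cH^0}\le Ce^{Ct}\|(U_0-\tilde U_0,\varphi_0-\tilde\varphi_0)\|_{\cH^0}.
\end{equation}
\end{Theorem}

The choice $(U_0,\varphi_0)=(U_*,\varphi_*)$ gives local existence for large data. The choice $(U_*,\varphi_*)=(\bar U,0)$ gives nonlinear stability of planar sheets. If $\bar u^\pm=\pm\bar ve_1$ and $\bar F^\pm=\pm\bar F$, then \eqref{vc} reduces \eqref{S} to $\bar v|e_1\cdot e|<|\bar F^\top e|$. Minimizing over $e$ yields the following.

\begin{Corollary}\label{cor}
Let $\bar u^\pm=\pm\bar ve_1$ and $\bar F^\pm=\pm\bar F$, and suppose that
\[
0<\bar v<\sqrt{\bar F_{11}^2+\bar F_{12}^2}\quad(d=2),\qquad\quad
0<\bar v<\frac{|R_1\times R_2|}{|R_2|}\quad(d=3).
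\]
For every $T>0$, each compatible datum in $\cH^s$, $s\ge4$, with $n_4$ small enough generates a unique solution on $[0,T]$, and \eqref{noloss}, \eqref{lip} hold.
\end{Corollary}

The second theorem describes the sense in which \eqref{S} is sharp.

\begin{Theorem}\label{linear}
Consider the linearization at a planar sheet, with $\pi=[g_*]$ for a function $g_*$ on $\Omega$.

(1) Condition \eqref{S} holds if and only if there is $C$ such that all smooth solutions satisfy
\begin{equation}\label{linest}
\sup_{[0,1]}\cS\le C\Big(\cS(0)+\sup_{[0,1]}\big(\|f\|+\tn{g}_1+\tn{g_*}_1\big)\Big).
\end{equation}

(2) If \eqref{S} holds and the sources vanish, then for all $t\ge0$
\[
\|W(t)\|+\|\psi(t)\|_{\dot H^{1/2}}\le C\big(\|W(0)\|+\|\psi(0)\|_{\dot H^{1/2}}\big).
\]

(3) If $d=3$ and $|[\bar u]\cdot e|>v_c(e)$ for some $e$, then the Lopatinskii condition fails: there are normal modes with arbitrarily large growth rates.
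\end{Theorem}

\begin{Remark}
No exception is made for the values \eqref{four}. The last of them is the velocity at which \cite[Theorem 2.1]{CHW} loses two derivatives. There is no conflict with that theorem, because our $f$ includes the residuals $f_j$ of the linearized constraint $\Dv(\rho F_j)=0$, which are not measured there. Theorem \ref{linear} shows that perturbations respecting the constraint suffer no loss at that velocity.
\end{Remark}

\begin{Remark}
We prove no nonlinear result in the case of equality in \eqref{S}, or in the two-dimensional supersonic zone, for which see \cite{CHWWY}. By Theorem \ref{linear}, the estimate \eqref{linest} is false in both cases. The exponent $s=4$ is not claimed to be the lowest possible.
\end{Remark}

Here is the idea of the proof. The usual energy identity for \eqref{lin} has the boundary term $\int_\Sigma q\,[u']\cdot\nabla'\psi$, which is one derivative too strong. We choose a tangential operator $X=\p_t+\cV$ common to both sides, and an operator $P$ that equals $X-D$ on $\Sigma$. We solve $\theta-\Delta\theta=c^{-2}q$, $\p_N\theta=\psi$ on each side, and add $(w,\nabla P\theta)$ to the energy. The boundary term becomes $\int_\Sigma[q]X\psi$, which is harmless, and the new interior terms cancel to leading order. Condition \eqref{S} allows $\cV$ to be chosen so that the new energy is coercive.

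\section{A Coercive Form for the Potential}\label{s3}

In this section and the next, $(U_*,\varphi_*)$ is as in Theorem \ref{main}. A \emph{background} is a pair $(U,\varphi)$ that satisfies \eqref{kin} and has $\cN_4$ bounded. It need not solve the other equations. Constants may depend on $(U_*,\varphi_*)$, on a bound $K$ for $\cN_3$, and on the bounds for $J^{-1}$ and the density.

The coefficient of $\p_d$ in $Y_j$ is $\gamma_j=Y_jx_d$, that is,
\[
\gamma_0=(u\cdot N-\p_t\phi)/J,\qquad \gamma_j=F_j\cdot N/J\quad(j\ge1).
\]
It vanishes on $\Sigma$. Hence $D=\p_t+u'\cdot\nabla'$ and $Y_j=F_j'\cdot\nabla'$ there.

\subsection{The multiplier}
Let $\widehat\Sigma=\Sigma\cup\{\infty\}$, with the state $(\bar U,0)$ at $\infty$. For $x'\in\widehat\Sigma$ and $0\ne k\in\R^{d-1}$, let $k^\sharp$ be the tangent vector to the graph of $\varphi_*$ such that $k^\sharp\cdot\tau=k\cdot\tau'$ for all tangent $\tau$. Call $V\in\R$ \emph{good} at $(x',k)$ if, for the state $U_*$,
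\begin{equation}\label{good}
\omega_\pm^2:=1+\frac{\sum_{j\ge1}(F_j^{\pm\prime}\cdot k)^2-(V-u^{\pm\prime}\cdot k)^2}{c^2|k^\sharp|^2}>0,\qquad \omega_+\omega_->1,
\end{equation}
where $\omega_\pm>0$. The vectors $F_j^\pm$ and $[u]$ are tangent, so good numbers exist by \eqref{SV}. They form an interval, because $\log\omega_\pm$ is concave in $V$. Condition \eqref{good} is open, and invariant under $(k,V)\mapsto(\lambda k,\lambda V)$ for $\lambda\ne0$.

We patch locally constant good numbers by a product partition of unity on $\widehat\Sigma\times\{|k|=1\}$, and take the odd part in $k$. This gives a finite sum
\[
V(x',k)=\sum_l a_l(x')V_l(k)
\]
that is good everywhere. The $a_l$ are $C^\infty$ and constant near $\infty$, and the $V_l$ are $C^\infty$ for $k\neq0$, odd and homogeneous of degree one.

Let $\cV$ be the operator in $x'$ with symbol $i(1-\chi(|k|))V(x',k)$. It is real, independent of $t$ and $x_d$, and $\cV+\cV^*$ has order zero. Put
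\[
X=\p_t+\cV,\qquad P=\kappa(x_d)(\cV-u'\cdot\nabla').
\]
The cutoff $\kappa$, with $0\le\kappa\le1$ and $\kappa(0)=1$, is chosen in Proposition \ref{garding}. On both sides of $\Sigma$ we have $D+P=X$.

We record the calculus that will be used. Each coefficient $a$ of the above operators is a constant plus an $H^3$ function on each side, and $\p_ta\in H^2$, with norms controlled by $K$. Thus $a$ is Lipschitz, and $[\cV,a]$ is bounded on $L^2$ by Calder\'on's commutator theorem \cite{Ca}. Since $H^2$ functions multiply $L^2$ and $H^1$, differentiation shows that $[\cV,a]$ is also bounded on $H^1$. Together with integration by parts and the trace theorem, this gives two rules.

\begin{itemize}
\item[(C1)] For $S\in\{Y_1,\dots,Y_d,P\}$, the quantities
\[
(Sf,g)+(f,Sg),\qquad \tfrac{d}{dt}(f,g)-(Df,g)-(f,Dg)
\]
are $O(\|f\|\|g\|)$. Moreover $\|[S,a]f\|\le C\|f\|$ and $\|Sf\|+|Sf|_{-1/2}\le C\|f\|_1$.
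\item[(C2)] The commutator of any two of $\p_1^\phi,\dots,\p_d^\phi,\p_N,Y_0,\dots,Y_d,P$ contains no time derivative, and maps $H^{k+1}$ boundedly to $H^k$ for $k=0,1$. Consequently $[\Delta,Y_j]$ and $[\Delta,P]$ map $H^2$ to $L^2$.
\end{itemize}

\subsection{Coercivity}
For $\omega>0$ and $\theta\in H^2(0,\infty)$, with dots denoting derivatives, put
\[
I_\omega(\theta)=\int_0^\infty|\ddot\theta-\theta|^2+(\omega^2-1)\big(|\dot\theta|^2+|\theta|^2\big).
\]

\begin{Lemma}\label{halfline}
If $\omega_\pm>0$ and $\omega_+\omega_->1$, there are $M,\nu>0$, locally uniform in $\omega_\pm$, such that
\[
\sum_\pm I_{\omega_\pm}(\theta_\pm)+M|\dot\theta_+(0)+\dot\theta_-(0)|^2\ge\nu\sum_\pm\|\theta_\pm\|_{H^2}^2 .
\]
\end{Lemma}

\begin{proof}
Expanding the squares and integrating by parts gives
\[
I_\omega(\theta)=\int_0^\infty|\ddot\theta+(1+\omega)\dot\theta+\omega\theta|^2+\frac{1+\omega}{\omega}|\dot\theta(0)+\omega\theta(0)|^2+\Big(\omega-\frac1\omega\Big)|\dot\theta(0)|^2 .
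\]
The form $\sum_\pm(\omega_\pm-\omega_\pm^{-1})|y_\pm|^2+M|y_++y_-|^2$ has determinant
\[
M(\omega_++\omega_-)\Big(1-\frac1{\omega_+\omega_-}\Big)+O(1).
\]
It is therefore positive definite for large $M$. The left side of the claimed inequality then controls $\theta_\pm(0)$, $\dot\theta_\pm(0)$ and the $L^2$ norm of $\ddot\theta_\pm+(1+\omega_\pm)\dot\theta_\pm+\omega_\pm\theta_\pm$. The characteristic roots $-1$ and $-\omega_\pm$ are negative, so Duhamel's formula bounds the $H^2$ norm.
\end{proof}

\begin{Proposition}\label{garding}
There are $\kappa$ and $r>0$ with the following property. For every background with
\begin{equation}\label{adm}
\cN_3\le K,\qquad \|U-U_*\|_{L^\infty}+\|\p_x(\phi-\phi_*)\|_{L^\infty}\le r,
\end{equation}
and every $\theta\in H^2(\Omega)$ with $[\p_N\theta]=0$,
\[
\cQ(\theta):=\|c\Delta\theta\|^2+\sum_{j\ge1}\|\nabla Y_j\theta\|^2-\|\nabla P\theta\|^2\ge\nu\|\theta\|_2^2-C\|\theta\|_1^2,\qquad \nu>0.
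\]
\end{Proposition}

\begin{proof}
We prove the inequality for $\cQ_M(\theta)=\cQ(\theta)+M|[\p_N\theta]|_{1/2}^2$ and all $\theta\in H^2(\Omega)$, with $M$ large.

First take $\kappa=1$ and freeze all coefficients, including the $a_l$, at their values for $(U_*,\varphi_*)$ at a point $x_0'\in\widehat\Sigma$. The low-frequency cutoff in $\cV$ may be dropped at the cost of lower order terms. A linear change of variables restores the Euclidean gradient, and makes $Y_j$ and $P$ Fourier multipliers along the interface. Take the Fourier transform along the interface, and use $|k^\sharp|$ times the distance to it as the normal variable. At frequency $k^\sharp$, the form $\cQ$ becomes $c^2|k^\sharp|^3\sum_\pm I_{\omega_\pm}$, with $\omega_\pm$ as in \eqref{good}. The penalty dominates a fixed multiple of $M|k^\sharp|^3|\dot\theta_+(0)+\dot\theta_-(0)|^2$. Lemma \ref{halfline} gives the frozen inequality.

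Next let $\zeta$ be a cutoff supported in a small neighbourhood of $(x_0',0)$ in $\widehat\Sigma\times\R$, and let $r$ be small. On the support of $\zeta$, the true and frozen coefficients differ by an arbitrarily small $\eta$. The Fourier multipliers in $\cV$ commute with $\zeta$ up to operators of order zero. Hence the true and frozen values of $\cQ_M(\zeta\theta)$ differ by at most
\[
C_0\eta\|\zeta\theta\|_2^2+C\|\theta\|_1\|\theta\|_2,
\]
where $C_0$ depends only on the frozen problem. Inserting a cutoff $0\le\kappa\le1$ increases $\|\nabla P(\zeta\theta)\|$ by at most $C\|\theta\|_1$. For small $\eta$ we conclude that
\begin{equation}\label{loc}
\cQ_M(\zeta\theta)\ge\nu\|\zeta\theta\|_2^2-C\|\theta\|_1\|\theta\|_2 .
\end{equation}

Finitely many such neighbourhoods cover $\widehat\Sigma\times\{0\}$. This fixes $r$ and $M$. Choose a finite partition $\sum_{i\ge0}\zeta_i^2=1$ of $\R^d$ in which the $\zeta_i$, $i\ge1$, are subordinate to these neighbourhoods, and $\zeta_0=0$ in a strip around $\Sigma$. Take $\kappa$ supported in that strip. Then $P(\zeta_0\theta)=0$, so \eqref{loc} for $\zeta_0$ is the interior elliptic estimate. Finally,
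\[
\cQ_M(\theta)=\sum_i\cQ_M(\zeta_i\theta)+O(\|\theta\|_1\|\theta\|_2),
\]
and likewise for $\|\theta\|_2^2$. Summing \eqref{loc} and using Young's inequality completes the proof.
\end{proof}

A background satisfying \eqref{adm} is called \emph{admissible}. We take $r$ so small that \eqref{adm} also gives fixed bounds for $J^{-1}$, $\rho$ and $\rho^{-1}$.

\section{Linear Energy Estimates}\label{s4}

For a vector field $Z$, put
\[
\cE_Z=\frac12\Big(\|q/c\|^2+\sum_{j\ge0}\|H_j\|^2\Big)+(w,Z).
\]
Suppose that $\LL(U,\phi)W=f^{\rm ev}$ on any background. Then (C1) and \eqref{green} give
\begin{equation}\label{E}
\begin{split}
\frac{d}{dt}\cE_Z={}&\int_\Sigma[q\,(w+Z)\cdot N]+(q,\Dv Z)+(w,DZ)-\sum_{j\ge1}(H_j,Y_jZ)\\
&+O\big((\|W\|+\|f^{\rm ev}\|)(\|W\|+\|Z\|)\big).
\end{split}
\end{equation}
In particular, let $G$ be a function on $\Omega$ with the same traces as $w\cdot N$. The choice $Z=-Ge_d$ removes the boundary term and yields
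\begin{equation}\label{wallest}
\|W(t)\|^2\le C\Big(\|W(0)\|^2+\|G(0)\|^2+\int_0^t\big(\|W\|^2+\|f^{\rm ev}\|^2+\tn{G}_1^2\big)\Big).
\end{equation}
This will serve for approximate problems. For the free boundary we need the following estimate.

\begin{Proposition}\label{key}
Let the background be admissible, with $\tn{b}_2+\sum_j\tn{b_j}_2\le C$. Let $(W,\psi)$ solve \eqref{lin}, with $\tn{W}_2$, $|\psi|_{5/2}$ and $|\p_t\psi|_{3/2}$ bounded. Put $\cT=\cS+\|f\|+\tn{g}_1$. There is $\nu>0$ such that, for every $\eta>0$,
\[
\nu\cS(t)^2\le\int_0^t\!\!\int_\Sigma\pi\,X\psi+\eta\cT(t)^2+C_\eta\Big(\cT(0)^2+\int_0^t\cT^2\Big).
\]
\end{Proposition}

\begin{proof}
\emph{Step 1: the potential.} On each side solve the Neumann problem
\[
\theta-\Delta\theta=c^{-2}q\ \text{ in }\Omega^\pm,\qquad \p_N\theta=\psi\ \text{ on }\Sigma .
\]
By elliptic regularity with Lipschitz coefficients and the trace theorem, $\|\theta\|_2$ is equivalent to $\|q\|+|\psi|_{1/2}$. The qualitative hypotheses give $\theta\in H^3$ and $\p_t\theta\in H^2$, which justifies the computations below.

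For $0\le j\le d$ let $B_j=H_j-\nabla Y_j\theta$. From \eqref{lin},
\begin{align*}
\Dv B_j&=-Y_j\theta+f_j+(Y_jc^{-2})q-[\Delta,Y_j]\theta&&\text{in }\Omega,\\
B_j\cdot N&=b_j\p_N\theta+g_j-[\p_N,Y_j]\theta&&\text{on }\Sigma.
\end{align*}
By (C2), $\|\Dv B_j+Y_j\theta\|+|B_j\cdot N|_{1/2}\le C\cT$. Green's formula gives
\[
(B_j,\nabla\zeta)=(Y_j\theta,\zeta)+O\big(\cT(\|\zeta\|+|\zeta|_{-1/2})\big).
\]
Taking $j=0$ and $\zeta=D\theta$, we find $\|\nabla D\theta\|^2+\|D\theta\|^2\le C\cT\|D\theta\|_1$. Therefore, for all $j\ge0$,
\begin{equation}\label{orth}
\|\p_t\theta\|_1+\|Y_j\theta\|_1\le C\cT,\qquad |(B_j,\nabla\zeta)|\le C\cT\big(\|\zeta\|+|\zeta|_{-1/2}\big).
\end{equation}

\emph{Step 2: the correction.} Define
\[
Z=\nabla P\theta-Ge_d,\qquad G=g_0+b_0\p_N\theta+[\p_N,P]\theta .
\]
On both sides of $\Sigma$ we have $Z\cdot N=P\psi-g_0-b_0\psi$, and so
\begin{equation}\label{common}
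(w+Z)\cdot N=X\psi .
\end{equation}
Let $L=\|\theta\|_1+\|g_0\|$. By (C2) and \eqref{orth},
\begin{equation}\label{lower}
\|G\|\le CL,\qquad \tn{G}_1\le C\cT,\qquad L(t)^2\le C\Big(\cT(0)^2+\int_0^t\cT^2\Big).
\end{equation}
For the second bound, note that a time derivative falling on a coefficient of $\p_N$ or $P$ produces an $H^2$ coefficient. Each of the two products in the commutator is then bounded in $L^2$ by $C\|\theta\|_2$.

\emph{Step 3: the derivative of the energy.} Modulo terms that are $O(\cT)$ in $L^2$, (C2) gives
\[
\Dv Z\equiv-P(c^{-2}q),\qquad Y_jZ\equiv\nabla PY_j\theta\quad(j\ge0).
\]
By (C1), $(q,P(c^{-2}q))=O(\|q\|^2)$. Next use \eqref{orth} with $\zeta=PY_j\theta$, for which $\|\zeta\|+|\zeta|_{-1/2}\le C\cT$. It gives
\[
(H_j,\nabla PY_j\theta)=(\nabla Y_j\theta,P\nabla Y_j\theta)+O(\cT^2)=O(\cT^2),
\]
again by (C1). Thus all interior terms in \eqref{E} are $O(\cT^2)$.

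By \eqref{common}, the boundary term is $\int_\Sigma([b]\psi+\pi)X\psi$. Moreover
\[
\int_\Sigma[b]\psi X\psi=\frac12\frac d{dt}\int_\Sigma[b]\psi^2-\frac12\int_\Sigma[\p_tb]\psi^2+\int_\Sigma[b]\psi\,\cV\psi .
\]
The last two integrals are $O(|\psi|_{1/2}^2)$, because $H^{1/2}(\Sigma)\subset L^4$ and $[b]$ multiplies $H^{1/2}(\Sigma)$. Hence $\cE=\cE_Z-\frac12\int_\Sigma[b]\psi^2$ satisfies
\begin{equation}\label{dE}
\frac{d\cE}{dt}=\int_\Sigma\pi\,X\psi+O(\cT^2),\qquad |\cE|\le C\cT^2 .
\end{equation}

\emph{Step 4: positivity.} For $j\ge1$, \eqref{orth} and (C1) give $(B_j,\nabla Y_j\theta)=O(\cT L)$. Also $q/c=c(\theta-\Delta\theta)$ and $|\psi|_0^2\le C\|\theta\|_1\|\theta\|_2$. Completing the square in $w$, we obtain
\[
2\cE=\cQ(\theta)+\sum_{j\ge1}\|B_j\|^2+\|w+\nabla P\theta\|^2+O(\cT L).
\]
Since $[\p_N\theta]=0$, Proposition \ref{garding} applies. We also have
\[
\cS\le C\Big(\|\theta\|_2+\sum_{j\ge1}\|B_j\|+\|w+\nabla P\theta\|\Big).
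\]
It follows that $\cE\ge\nu\cS^2-\eta\cT^2-C_\eta L^2$. Integrate \eqref{dE} and use \eqref{lower} to conclude.
\end{proof}

\section{Normal Mode Analysis}\label{s5}

\begin{proof}[Proof of Theorem \ref{linear}]
Assume \eqref{S}. Replacing $q$ by $q-g_*$ makes $\pi=0$ and changes $f$ by $O(\tn{g_*}_1)$. Proposition \ref{key}, with $(U_*,\varphi_*)=(\bar U,0)$, and Gronwall's lemma give \eqref{linest}. To get (2), apply \eqref{linest} to $W(\lambda t,\lambda x)$ and $\lambda^{-1}\psi(\lambda t,\lambda x')$, multiply by $\lambda^{d/2}$, and let $\lambda\to\infty$.

For the converse, fix $e$ for which \eqref{SV} fails. If $\Im V>0$, then $Q_\pm(V)\notin(-\infty,0]$, so we can define $\omega_\pm=\sqrt{Q_\pm(V)}/c$ with $\Re\omega_\pm>0$. For $k\ge1$ put
\[
\psi=e^{ik(e\cdot x-Vt)},\qquad \theta^\pm=\mp\frac{e^{-k\omega_\pm|x_d|}}{k\omega_\pm}\,\psi,\qquad q=-c^2\Delta\theta,\qquad H_j=Y_j\nabla\theta .
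\]
These functions satisfy \eqref{lin} with $f=g=0$ and
\begin{equation}\label{lop}
[q]=c^2k\,(\omega_++\omega_-)\Big(1-\frac1{\omega_+\omega_-}\Big)\psi .
\end{equation}
For symmetric sheets, these two factors appear in the Lopatinskii determinant of \cite{CHW}. Take $g_*^+=[q]e^{-kx_d}$ and $g_*^-=0$.

Suppose that \eqref{linest} holds. Multiplying the mode by $\chi(|x'|/R)$ and letting $R\to\infty$, we see that \eqref{linest} holds for the mode itself, with norms taken per unit area of $\Sigma$. Dividing by $\cS(1)$ gives
\begin{equation}\label{test}
1\le C\Big(e^{-k\Im V}+\frac{\tn{g_*(0)}_1}{\cS(0)}\Big).
\end{equation}
Here $\cS(0)\ge k^{1/2}$. As long as $V$ and $\omega_\pm^{-1}$ stay bounded, we also have $\tn{g_*(0)}_1\le Ck^{3/2}|\omega_+\omega_--1|$.

Let $r_1\le r_2\le r_3\le r_4$ be the roots of the monic quartic $Q_+Q_-$, all of which are real. The equation $Q_+Q_-=c^4$ has exactly one root, a simple one, in each of $(-\infty,r_1)$ and $(r_4,\infty)$. It has none in $[r_1,r_2]\cup[r_3,r_4]$. Let $V_0$ be one of its other two roots. There are three cases.

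\textbf{Case 1.} $V_0$ is not real, say $\Im V_0>0$. Then $\omega_+\omega_-=\pm1$ at $V_0$, and the value $-1$ is excluded by $\Re\omega_\pm>0$. So $[q]=0$, and we have exact modes with growth rate $k\Im V_0$. This contradicts \eqref{test} as $k\to\infty$.

\textbf{Case 2.} $V_0\in(r_2,r_3)$ and $Q_\pm>0$ on this interval. Since \eqref{SV} fails, $V_0$ is a double root. For $V=V_0+iA/k$ with $A>0$ fixed, we get $\omega_+\omega_--1=O(k^{-2})$. Letting $k\to\infty$ in \eqref{test} gives $1\le Ce^{-A}$, which is false for large $A$.

\textbf{Case 3.} $V_0\in(r_2,r_3)$ and $Q_\pm<0$ on this interval. Then $V_0$ lies between the intervals $\{Q_\pm>0\}$, so the numbers $V_0-\bar u^\pm\cdot e$ have opposite signs. For $V=V_0+iA/k$, the limits of $\omega_\pm$ are therefore imaginary with opposite signs. Hence $\omega_+\omega_--1=O(k^{-1})$ and $k\Re\omega_\pm=O(1)$. The second relation gives $\|q(0)\|\ge c_Ak$ with $c_A>0$. Again \eqref{test} yields $1\le Ce^{-A}$. This proves (1).

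For (3), the continuous function $|[\bar u]\cdot e|-v_c(e)$ on the unit circle is positive somewhere, and is nonpositive when $e\perp[\bar u]$. Moreover $v_c<\sum_\pm(c^2+a_\pm^2)^{1/2}$ on the whole circle. So there is $e$ with
\[
v_c(e)<|[\bar u]\cdot e|<\sum_\pm(c^2+a_\pm^2)^{1/2}.
\]
By the second inequality, the intervals $\{Q_\pm>0\}$ overlap. By the first, $Q_+Q_-<c^4$ on the overlap. Thus Case 1 occurs.
\end{proof}

\section{Nonlinear Energy Estimates}\label{s6}

Multi-indices include the time variable. Let $\cA_m$ be the set of $\alpha$ with $|\alpha|=m$ and $\alpha_d=0$.

\subsection{Normal derivatives}
With a view to an iteration, we allow the coefficients to differ from the unknown. Let $(\tilde U,\varphi)$ be a smooth background, and let $U$ be smooth with $\LL(\tilde U,\phi)U=\Xi$. Put
\[
\cM_m=\cN_m+\tn{\tilde U-\bar U}_m+\tn{\Xi}_m,\qquad \cI_m(t)=\cM_m(0)^2+\int_0^t\cM_m^2,
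\]
and $\mathbf z=(U-\bar U,\tilde U-\bar U,\Xi,\p_t\phi,\p_x\phi)$. An \emph{$m$-product} is an expression
\[
a(\mathbf z)\,\p^{\beta_1}\mathbf z\cdots\p^{\beta_l}\mathbf z,\qquad l\ge1,\quad |\beta_i|\le m,\quad \sum_i|\beta_i|\le m+1,
\]
with $a\in C^\infty$, in which the factor $\p_t^{m+1}\phi$ does not occur. For $m\ge3$,
\begin{equation}\label{prod}
\|\text{$m$-product}\|\le C(\cM_{\max(3,m-1)})\,\cM_m .
\end{equation}
To see this, measure a factor of highest order by $\cM_m$, and use $H^2\subset L^\infty$ and $H^1\subset L^4$. If that factor has order $m$, the others are in $L^\infty$. If it has order $m-1$, it is in $L^4$, and so is the product of the others. Otherwise it is in $L^2\cap L^\infty$, at most two of the others are merely in $H^1$, and the rest are in $L^\infty$.

\begin{Lemma}\label{normal}
For $m\ge4$, with $C$ depending on $\sup_{[0,t]}\cM_{m-1}$,
\[
\cN_m(t)^2\le C\sum_{\alpha\in\cA_m}\big(\|\p^\alpha U(t)\|^2+|\p^\alpha\varphi(t)|_{1/2}^2\big)+C\cI_m(t).
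\]
\end{Lemma}

\begin{proof}
Integration in time gives $\cM_{m-1}(t)^2\le C\cI_m(t)$. This bounds the front part of $\cN_m$ as claimed. It remains to estimate $\p^\alpha U$ for $|\alpha|=m$ and $\alpha_d\ge1$. In this proof, $D$, $Y_j$ and $c$ are those of $\tilde U$.

Let $d_j=\Dv F_j+c^{-2}Y_jh$ and $\Upsilon=(\curl u,\curl F_j,d_j)_{j\ge1}$. We have
\[
[\p_i^\phi,Y_j]=(\p_i^\phi\tilde F_j)\cdot\nabla,\qquad [D,Y_j]=(D\tilde F_j-Y_j\tilde u)\cdot\nabla .
\]
Taking the curl and the divergence of the equations, we find that
\[
D\curl u-\sum_{j\ge1}Y_j\curl F_j,\qquad D\curl F_j-Y_j\curl u,\qquad Dd_j
\]
are sums of terms linear in $\nabla\Xi$ or quadratic in $(\p^\phi U,\p^\phi\tilde U)$. In the last expression, the second derivatives combine into $Y_j(\Dv u+c^{-2}Dh)$, a derivative of $\Xi$. This is a symmetric system for $\Upsilon$ whose boundary matrix vanishes. Applying $\p^\beta$, $|\beta|\le m-1$, produces only $m$-products as sources. Hence $\tn{\Upsilon(t)}_{m-1}^2\le C\cI_m(t)$.

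Consider together $\Upsilon$ and the first two components of $\LL(\tilde U,\phi)U$. They are linear in the first derivatives of $U$. Where all $\gamma_j$ vanish, the coefficient of $\p_dU$ is $J^{-1}$ times the injective map
\[
(q,w,H_j)\mapsto(N\wedge w,\ N\wedge H_j,\ H_j\cdot N,\ w\cdot N,\ qN).
\]
Since $|\gamma_j|\le C|x_d|$, this coefficient has a smooth left inverse in a strip $|x_d|\le\ell$, with $\ell^{-1}\le C$. In the strip,
\[
\p_dU=\mathsf C(\mathbf z)\,(\p_tU,\nabla'U,\Upsilon,\Xi)
\]
for a smooth matrix $\mathsf C$. Apply $\p^\beta$ with $|\beta|=m-1$. By \eqref{prod}, the commutator is bounded by $C(\cM_{m-1}+\|\p_t^m\phi\|)$, and $\|\p_t^m\phi\|\le C|\p_t^m\varphi|_{1/2}$. Induction on $\beta_d$ gives the claim in the strip.

Outside the strip, apply $\p^\alpha$ to the symmetric system for $U$, and use the ordinary energy estimate with a cutoff vanishing near $\Sigma$. Since $\alpha_d\ge1$, all sources are $m$-products. The resulting bound is $C\cI_m(t)$.
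\end{proof}

\subsection{Tangential derivatives}
Now let $(U,\varphi)$ be a smooth admissible solution of \eqref{int} and \eqref{kin}. We do not assume \eqref{dyn}. Take $\tilde U=U$ and $\Xi=0$, so that $\cM_m$ is equivalent to $\cN_m$. For $\alpha\in\cA_m$, $m\ge4$, introduce the good unknown
\[
W^\alpha=\p^\alpha U-\p^\alpha\phi\,\p_d^\phi U,\qquad \psi^\alpha=\p^\alpha\varphi .
\]
The first variation of $\p_i^\phi U$ is $\p_i^\phi\delta U-(\p_i^\phi\delta\phi)\p_d^\phi U$. Hence, for $0\le i\le d$,
\[
\p^\alpha\p_i^\phi U=\p_i^\phi W^\alpha+\p^\alpha\phi\,\p_i^\phi\p_d^\phi U+\cdots .
\]
The omitted terms carry at most $m$ derivatives on $U$, and at most $m-1$ on $(\p_t\phi,\p_x\phi)$. So everything except $\p_i^\phi W^\alpha$ is a sum of $m$-products.

Differentiating \eqref{int} and \eqref{kin}, we see that $(W^\alpha,\psi^\alpha)$ solves \eqref{lin}. The source $f$ is a sum of $m$-products, and
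\begin{gather*}
b=-\p_d^\phi h,\qquad b_j=-N\cdot\p_d^\phi F_j,\qquad \pi=\p^\alpha[h],\\
g_j=\sum_{0<\beta<\alpha}\binom\alpha\beta\p^\beta F_j'\cdot\p^{\alpha-\beta}\nabla'\phi .
\end{gather*}
The $g_j$ and their first derivatives are also sums of $m$-products. Thus
\begin{equation}\label{Talpha}
\tn{b}_2+\tn{b_j}_2\le C(K),\qquad \cT_\alpha\le C\cN_m,
\end{equation}
where $\cS_\alpha,\cT_\alpha$ denote $\cS,\cT$ for this solution of \eqref{lin}. Lemma \ref{normal} gives
\begin{equation}\label{NS}
\cN_m(t)^2\le C\sum_{\alpha\in\cA_m}\cS_\alpha(t)^2+C\cI_m(t).
\end{equation}
We sum Proposition \ref{key} over $\alpha$, and take $\eta$ small enough to absorb $\eta\cT_\alpha(t)^2$. The result is
\begin{equation}\label{apriori}
\nu\cN_m(t)^2\le\sum_{\alpha\in\cA_m}\int_0^t\!\!\int_\Sigma\p^\alpha[h]\;X\p^\alpha\varphi+C\cI_m(t).
\end{equation}
In \eqref{Talpha}--\eqref{apriori}, the constants $C$ and $\nu>0$ depend on the solution only through $\sup_{[0,t]}\cN_{m-1}$. For $m=4$, they therefore depend on it only through $K$.

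\section{Existence and Uniqueness}\label{s7}

A function is \emph{flat} at $t_0$ if it vanishes there to infinite order in $t$.

\subsection{A prescribed front}
We use the following form of the linear theory of characteristic boundary problems \cite{Ra,Gu,Se}. Consider a symmetric hyperbolic system in a half-space, with a homogeneous, maximally nonnegative boundary condition. Suppose that all coefficients are constants plus $H^\infty$ functions. Suppose also that the boundary matrix has constant rank on the boundary, with nonzero eigenvalues bounded away from zero. Then every $H^\infty$ source that is flat at $t_0$ gives a unique $H^\infty$ solution that is flat at $t_0$.

\begin{Lemma}\label{wall}
Let $(U^0,\varphi)$ be smooth on $[t_0,t_1]$. Suppose that it satisfies $\LL(U^0,\phi)U^0=0$ and \eqref{kin} up to errors flat at $t_0$, and the divergence constraints at $t_0$. Then, on some interval $[t_0,t_0+\tau]$, the problem \eqref{int}, \eqref{kin} with this $\varphi$ has a smooth solution $U$ with $U-U^0$ flat at $t_0$.
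\end{Lemma}

\begin{proof}
After a flat change of the last components of $u^0$ and $F_j^0$, we may assume that $U^0$ satisfies \eqref{kin}. Suppose that $\tilde U=U^n$ satisfies \eqref{kin} and that $U^n-U^0$ is flat. Define $U=U^{n+1}$, with $U-U^0$ flat, by
\begin{gather*}
\LL(\tilde U,\phi)U=(0,0,\xi_je_d),\qquad u^\pm\cdot N=\p_t\varphi\ \text{ on }\Sigma,\\
\xi_j=F_j'\cdot(\p_t+\tilde u'\cdot\nabla')\nabla'\phi-\tilde F_j'\cdot(\p_t+u'\cdot\nabla')\nabla'\phi .
\end{gather*}
The term $\xi_j$ is affine in $U$ and vanishes when $U=\tilde U$. So this is a linear problem for $U-U^0$ with a flat source. Its boundary form is $\mp2J^{-1}q\,w\cdot N$, which has rank two, and the condition $w\cdot N=0$ is maximally nonnegative. The linear theory applies.

The term $\xi_j$ is there to preserve tangency. On $\Sigma$, the equation for $F_j$ gives
\[
\tilde D(F_j\cdot N)=\tilde Y_j(u\cdot N-\p_t\varphi)=0 .
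\]
Hence $U^{n+1}$ satisfies \eqref{kin}.

Let $y_n=\tn{U^n-\bar U}_m^2$, with $m\ge4$. For $\alpha\in\cA_m$, apply \eqref{wallest} to $W=\p^\alpha U$, with $G=\p^\alpha\p_t\phi-[\p^\alpha,N\cdot]u$. Since $\phi$ is fixed and smooth, \eqref{prod} and Lemma \ref{normal} give
\[
y_{n+1}(t)\le C\Big(1+\int_{t_0}^t(y_n+y_{n+1})\Big).
\]
Here $C$ depends on the iterates only through their norms of order $m-1$. While these norms stay bounded, Gronwall's lemma and induction give $y_n(t)\le C'e^{C'(t-t_0)}$ for all $n$.

For $m=4$, this bounds the rate of change of the norm of order three and of the density. A continuity argument then gives $\tau>0$ such that these quantities stay in fixed ranges on $[t_0,t_0+\tau]$, for all $n$. Induction on $m$ bounds all norms on the same interval. Next, \eqref{wallest} with $G=0$ gives
\[
\|(U^{n+1}-U^n)(t)\|^2\le C\int_{t_0}^t\|U^n-U^{n-1}\|^2 .
\]
The iterates thus converge to a smooth solution of $\LL(U,\phi)U=0$ and \eqref{kin}. For this solution $D(\Dv F_j+c^{-2}Y_jh)=0$, so the constraints persist.
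\end{proof}

\subsection{Smooth data}
The next lemma follows the method of Rauch and Massey \cite{RM}.

\begin{Lemma}\label{data}
Every compatible datum in $\cH^s$ is a limit in $\cH^s$ of smooth data compatible to all orders.
\end{Lemma}

\begin{proof}
Use $\Pi_j=\rho(JF_j',F_j\cdot N)$ in place of $F_j$. The constraints say that $\Pi_j$ has zero Euclidean divergence and is tangent to $\Sigma$. The Leray projector of a half-space is bounded on every $H^k$. We can therefore approximate $(h,u,\Pi_j,\varphi)$ by smooth data that satisfy the constraints. For these data, $\mathcal C_i\to0$ in $H^{s-i-1/2}$ for $i<s$.

We now correct $(h^+,u_d^+)$ and keep the other unknowns fixed. This does not affect the time derivatives of $\varphi$, which are computed from the minus side. Adding a function $y=O(x_d^i)$ leaves $\mathcal C_0,\dots,\mathcal C_{i-1}$ unchanged. It changes $\mathcal C_i$ by $\mathsf M^i\p_d^iy|_\Sigma$, where
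\[
\mathsf M=-\frac1J\begin{pmatrix}0&c^2\\|N|^2&0\end{pmatrix},
\]
provided that $\mathcal C_0=0$ when $i\ge1$. Indeed, $\p_d^iU$ enters $\p_t^iU$ only through the $i$th power of the coefficient of $\p_dU$ in $\p_tU$. On $\Sigma$, that coefficient acts on $(q,w\cdot N)$ as $\mathsf M$.

Since $\mathsf M$ is invertible, we can cancel $\mathcal C_0,\mathcal C_1,\dots$ in turn. For $i<s$ use
\[
y=-\frac{x_d^i}{i!}\chi(x_d\Lambda)\big(\mathsf M^{-i}\mathcal C_i\big),
\]
which tends to zero in $H^s$. For $i\ge s$ replace $\chi(x_d\Lambda)$ by $\chi(x_d/\ell_i)$. Then $\|y\|_i=O(\ell_i^{1/2})$. If the $\ell_i$ are small enough, these corrections have a sum in $H^\infty$ with arbitrarily small $H^s$ norm.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Choose $K$ and $\sigma$ so that all data under consideration satisfy \eqref{adm} strictly, with $K-1$ and $r/2$ in place of $K$ and $r$. In Steps 1--3 the datum is smooth and compatible to all orders.

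\emph{Step 1: an approximate problem.}
By Borel's lemma, there is a smooth pair $(U_a,\varphi_a)$ whose Taylor series at $t=0$ is the formal solution. By \eqref{comp}, $[h_a]$ and $\gamma_0|_\Sigma$ are flat. Applying $[D,Y_j]$ to $x_d$ shows that
\[
(\p_t+u_a'\cdot\nabla')\gamma_j-\gamma_j\p_d\gamma_0
\]
is flat on $\Sigma$. Since $\gamma_j|_\Sigma$ vanishes initially, it is flat too. After a flat change of $h_a$, we may assume that $[h_a]=0$.

For $\e,\delta\in(0,1]$, we solve \eqref{int} and \eqref{kin} together with
\begin{equation}\label{reg}
\e\Lambda^2X^2(\varphi-\varphi_a)(t)=-[h](t-\delta).
\end{equation}
Here $\varphi-\varphi_a$ and $U-U_a$ are flat at $0$ and extended by zero for $t<0$, and so is $[h]$. In effect, the front is given a small inertia and feels the pressure with a delay.

The Cauchy problem for $X$ is well posed in every $H^k(\Sigma)$. So a smooth solution on $[0,t_0]$ determines a smooth $\varphi$ on $[0,t_0+\delta]$, and Lemma \ref{wall} continues $U$ past $t_0$. The same argument starts the solution at $t_0=0$. Let $[0,T')$ be the maximal subinterval of $[0,T)$ on which it is smooth and admissible.

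\emph{Step 2: bounds independent of $\delta$.}
We claim that
\begin{equation}\label{crude}
\sup_{[0,T')}\cN_m\le C_{\e,m}\qquad\text{for all }m\ge4 .
\end{equation}
The constant may depend on $T$ and $(U_a,\varphi_a)$, but not on $\delta$.

To prove this, we extend \eqref{reg} into $\Omega$. Put
\[
\hat h(t,x)=(h-h_a)(t,x',|x_d|)-(h-h_a)(t,x',-|x_d|),
\]
and solve $\e\Lambda^2X^2z(t)=-\hat h(t-\delta)$ with zero data. Then $\hat\varphi=\mathcal R\varphi_a+z$ has trace $\varphi$. The energy estimate for $X$ bounds $\|\Lambda^2z\|_m$ and $\|\Lambda^2Xz\|_m$. Time derivatives are bounded successively from
\[
\p_tz=Xz-\cV z,\qquad \p_tXz=-\cV Xz-\e^{-1}\Lambda^{-2}\hat h(t-\delta).
\]
This first gives bounds for $\tn{\Lambda^2z}_m$ and $\tn{\Lambda^2Xz}_m$, and then
\begin{equation}\label{gain}
\sum_{|\beta|\le2,\ \beta_d=0}\tn{\p^\beta\hat\varphi(t)}_m\le C_{\e,m}\Big(1+\sup_{[0,t]}\cN_m\Big).
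\end{equation}

Apply \eqref{wallest} to $W^\alpha$, with
\[
G=(\p_t+u'\cdot\nabla'+b_0)\p^\alpha\hat\varphi+g_0 .
\]
By \eqref{Talpha} and \eqref{gain}, both $\tn{G}_1$ and $|\p_t\psi^\alpha|_{1/2}\le C\|\p_t\p^\alpha\hat\varphi\|_1$ are at most $C(1+\sup_{[0,t]}\cN_m)$. Then \eqref{NS} gives
\[
\cN_m(t)^2\le C\Big(1+\int_0^t\sup_{[0,t']}\cN_m^2\,dt'\Big),
\]
with $C$ depending on $\e$ and $\sup\cN_{m-1}$. Since $\cN_3\le K$, Gronwall's lemma and induction on $m$ prove \eqref{crude}.

In particular, the solution extends smoothly to $T'$. By Step 1, either $T'=T$ or one of the inequalities \eqref{adm} is an equality at $T'$.

\emph{Step 3: bounds independent of $\e$.}
By \eqref{reg} and \eqref{crude},
\[
\p^\alpha[h]=-\e\Lambda^2\p^\alpha X^2(\varphi-\varphi_a)+O(C_{\e,m}\delta)\quad\text{in }L^2(\Sigma),\qquad\alpha\in\cA_m .
\]
Put $p_\alpha=\Lambda X\p^\alpha\varphi$ and
\[
\cZ_m^2=\sum_{\alpha\in\cA_m}|p_\alpha|_0^2+\sum_{|\beta|\le m,\ \beta_d=0}|\p^\beta\varphi|_1^2 .
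\]
We have the identity
\[
\Lambda\p^\alpha X^2\varphi-Xp_\alpha=[\Lambda,\cV]X\p^\alpha\varphi+\Lambda\big(2[\p^\alpha,\cV]X+[\cV,[\p^\alpha,\cV]]\big)\varphi .
\]
The two commutators containing $\p^\alpha$ are $\p_t^{\alpha_0}$ times operators in $x'$ of order $m-\alpha_0$. So the right side is $O(\cZ_m)$ in $L^2(\Sigma)$.

Since $\cV+\cV^*$ has order zero, $\int_\Sigma p_\alpha Xp_\alpha=\frac12\frac d{dt}|p_\alpha|_0^2+O(\cZ_m^2)$. For the same reason, the second sum in $\cZ_m^2$ has time derivative $O(\cZ_m^2)$. Therefore
\[
\sum_{\alpha\in\cA_m}\int_\Sigma\p^\alpha[h]\;X\p^\alpha\varphi\le-\frac\e2\frac d{dt}\cZ_m^2+C\e\cZ_m^2+C_{a,m}\e+C_{\e,m}\delta,
\]
where $C_{a,m}$ depends only on $\varphi_a$ and $m$. Note that $\cZ_m(0)$ is independent of $\e$ and $\delta$.

Take $\e=1/n$, and choose $\delta$ so that $C_{\e,m}\delta\le1/n$ for $m\le n$. Then \eqref{apriori} and Gronwall's lemma give, for each $m\ge4$,
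\begin{equation}\label{uniform}
\cN_m(t)+\sqrt\e\,\cZ_m(t)\le C_me^{C_mt}\big(\cN_m(0)+o(1)\big)\quad\text{on }[0,T'],\qquad n\to\infty .
\end{equation}
Here $C_m$ depends on the solution only through $\sup\cN_{m-1}$. Thus $C_4$ is fixed by $K$, and the other $C_m$ are bounded inductively.

The two quantities in \eqref{adm} change at a rate $O(\cN_4)$. Choose the constant $C$ of the theorem large. Then $CTe^{CT}n_4\le2$ and \eqref{uniform} imply that, for large $n$, they change by less than $\min(1,r/2)$ on $[0,T']$. Hence $T'=T$.

A subsequence now converges weakly, and locally uniformly with all derivatives. By \eqref{reg} and \eqref{uniform}, the limit has $[h]=0$. It is a smooth admissible solution of \eqref{int}--\eqref{dyn}, and it satisfies \eqref{noloss}.

\emph{Step 4: general data.}
Approximate the datum by Lemma \ref{data}. The approximations eventually satisfy $CTe^{CT}n_4\le2$. Their solutions exist on $[0,T]$, with $\cN_s$ uniformly bounded. A subsequence converges weakly-$*$ in these norms and locally in $C^1$. The limit is an admissible solution satisfying \eqref{noloss}.

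\emph{Step 5: uniqueness and stability.}
Let $(U,\varphi)$ be the solution just constructed, and let $(\tilde U,\tilde\varphi)$ be any solution with bounded $\cN_4$. Put
\[
\psi=\varphi-\tilde\varphi,\qquad \Psi=\mathcal R\psi,\qquad W=U-\tilde U-\Psi\,\p_d^{\tilde\phi}\tilde U .
\]
Then $\cS$ is equivalent to the $\cH^0$ norm of the difference. From $\p_i^\phi=\p_i^{\tilde\phi}-(\p_i^\phi\Psi)\p_d^{\tilde\phi}$ we get the exact identity
\[
\p_i^\phi U-\p_i^{\tilde\phi}\tilde U=\p_i^\phi W+\Psi\,\p_i^\phi\p_d^{\tilde\phi}\tilde U\qquad(0\le i\le d).
\]
Subtracting the two systems shows that $(W,\psi)$ solves \eqref{lin} on the background $(U,\varphi)$, with $\|f\|\le C\cS$, $\pi=0$ and
\[
b=-\p_d^{\tilde\phi}\tilde h,\qquad b_j=-N\cdot\p_d^{\tilde\phi}\tilde F_j,\qquad g_j=-(F_j-\tilde F_j)'\cdot\nabla'\Psi .
\]
Both factors of $g_j$ are bounded and Lipschitz in $(t,x)$, and both are $O(\cS)$ in $L^2$. So $\tn{g}_1\le C\cS$, and hence $\cT\le C\cS$. Proposition \ref{key} and Gronwall's lemma give $\cS(t)\le Ce^{Ct}\cS(0)$, which proves uniqueness. When both solutions are admissible, the constant depends on them only through $K$. This proves \eqref{lip}.\qed

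\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial Differential Equations} 14 (1989), 173--230.

\bibitem{Ca} A. P. Calder\'on, Commutators of singular integral operators, \emph{Proc. Nat. Acad. Sci. U.S.A.} 53 (1965), 1092--1099.

\bibitem{CW} G.-Q. Chen and Y.-G. Wang, Existence and stability of compressible current-vortex sheets in three-dimensional magnetohydrodynamics, \emph{Arch. Ration. Mech. Anal.} 187 (2008), 369--408.

\bibitem{CHW} R. M. Chen, J. Hu and D. Wang, Linear stability of compressible vortex sheets in two-dimensional elastodynamics, \emph{Adv. Math.} 311 (2017), 18--60; arXiv:1509.02611.

\bibitem{CHW2} R. M. Chen, J. Hu and D. Wang, Linear stability of compressible vortex sheets in 2D elastodynamics: variable coefficients, \emph{Math. Ann.} 376 (2020), 863--912; arXiv:1804.07850.

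\bibitem{CHWWY} R. M. Chen, J. Hu, D. Wang, T. Wang and D. Yuan, Nonlinear stability and existence of compressible vortex sheets in 2D elastodynamics, \emph{J. Differential Equations} 269 (2020), 6899--6940.

\bibitem{CHWY} R. M. Chen, F. Huang, D. Wang and D. Yuan, Stabilization effect of elasticity on three-dimensional compressible vortex sheets, \emph{J. Math. Pures Appl.} 172 (2023), 105--138.

\bibitem{CHWY2} R. M. Chen, F. Huang, D. Wang and D. Yuan, Nonlinear stability of compressible vortex sheets in three-dimensional elastodynamics, arXiv:2503.16758.

\bibitem{CS} J.-F. Coulombel and P. Secchi, Nonlinear compressible vortex sheets in two space dimensions, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 41 (2008), 85--139.

\bibitem{FR} E. Frieman and M. Rotenberg, On hydromagnetic stability of stationary equilibria, \emph{Rev. Modern Phys.} 32 (1960), 898--902.

\bibitem{Gu} O. Gu\`es, Probl\`eme mixte hyperbolique quasi-lin\'eaire caract\'eristique, \emph{Comm. Partial Differential Equations} 15 (1990), 595--645.

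\bibitem{La} D. Lannes, Well-posedness of the water-waves equations, \emph{J. Amer. Math. Soc.} 18 (2005), 605--654.

\bibitem{LWZ} H. Li, W. Wang and Z. Zhang, Well-posedness of the free boundary problem in incompressible elastodynamics, \emph{J. Differential Equations} 267 (2019), 6604--6643.

\bibitem{Miles} J. W. Miles, On the disturbed motion of a plane vortex sheet, \emph{J. Fluid Mech.} 4 (1958), 538--552.

\bibitem{Ra} J. Rauch, Symmetric positive systems with boundary characteristic of constant multiplicity, \emph{Trans. Amer. Math. Soc.} 291 (1985), 167--187.

\bibitem{RM} J. Rauch and F. Massey, Differentiability of solutions to hyperbolic initial-boundary value problems, \emph{Trans. Amer. Math. Soc.} 189 (1974), 303--318.

\bibitem{Sch} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, \emph{Comm. Math. Phys.} 104 (1986), 49--75.

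\bibitem{Se} P. Secchi, Well-posedness of characteristic symmetric hyperbolic systems, \emph{Arch. Ration. Mech. Anal.} 134 (1996), 155--197.

\bibitem{Serre} D. Serre, Second order initial boundary-value problems of variational type, \emph{J. Funct. Anal.} 236 (2006), 409--446.

\bibitem{SWZ} Y. Sun, W. Wang and Z. Zhang, Nonlinear stability of the current-vortex sheet to the incompressible MHD equations, \emph{Comm. Pure Appl. Math.} 71 (2018), 356--403.

\bibitem{Tr05} Y. Trakhinin, Existence of compressible current-vortex sheets: variable coefficients linear analysis, \emph{Arch. Ration. Mech. Anal.} 177 (2005), 331--366.

\bibitem{Tr09} Y. Trakhinin, The existence of current-vortex sheets in ideal compressible magnetohydrodynamics, \emph{Arch. Ration. Mech. Anal.} 191 (2009), 245--310.

\bibitem{Zhang} J. Zhang, Local well-posedness and incompressible limit of the free-boundary problem in compressible elastodynamics, \emph{Arch. Ration. Mech. Anal.} 244 (2022), 599--697.

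\end{thebibliography}

\end{document}
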